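# Stability of Jones-Roberts Solitons in Vertically Confined Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a three-dimensional Bose-Einstein condensate confined along one direction supports Jones-Roberts solitons that are orbitally stable for all times. The result holds above a finite momentum threshold, for every confining potential and every density, and uses no dimensional reduction. In a harmonic trap the threshold vanishes for chemical potentials up to $1.7\hbar\omega_z$, a range that includes the peak density of the experiment of Meyer et al. The solitons then range from Kadomtsev-Petviashvili lumps, whose width and depth we determine, to states with widely separated vortices and antivortices. In thick condensates they are restricted to a small fraction of the speed of sound.

---

A wave packet can carry energy over long distances only if it survives the perturbations it meets. In a Bose-Einstein condensate (BEC), dark plane solitons fail this test as soon as they have room to bend [1]. Jones and Roberts [2] found a different, fully localized family, which in two dimensions connects shallow rarefaction pulses to vortex-antivortex pairs. Meyer et al. [3] created these Jones-Roberts solitons (JRSs) in an oblate BEC and followed them for 40 ms. JRSs have since been observed in a fluid of light [4], and their thermal decay has been modelled [5]. However, a finite observation time cannot establish stability, and the BEC of Ref. [3] is not two-dimensional, since its mean-field energy exceeds the vertical level spacing. This matters because, without confinement, near-sonic planar JRSs are unstable to three-dimensional perturbations [6]. In this Letter we prove that stable JRSs exist for the three-dimensional Gross-Pitaevskii equation (GPE) with a vertical trap.

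The existing rigorous theory concerns uniform media. Béthuel, Gravejat and Saut constructed planar JRSs by minimizing the energy at fixed momentum [7], and proved their Kadomtsev-Petviashvili (KP) limit [8]. Chiron and Mariş proved the orbital stability of the set of minimizers, with a momentum threshold for general nonlinearities [9]. Planar waves are now known to exist at every subsonic speed [10], and travelling waves have been constructed on flat cylinders and strips [11,12]. With a trap, the closest results known to us are numerical studies of waveguides [13] and a formal KP reduction for disks [14]. We follow the variational strategy of Refs. [7–9]. The new difficulties are that the background density vanishes at large heights, that infinitely many vertical modes are coupled, and that the critical speed need not be the speed of sound.

We consider the GPE

$$i\partial_t\Psi=(-\nabla^2-\partial_z^2+V(z)+|\Psi|^2-\mu)\Psi ,\tag{1}$$

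where $\nabla$ acts on $r=(x,y)\in\mathbb R^2$. The potential $V\ge0$ is continuous and tends to infinity with $|z|$, and $\mu$ exceeds the lowest eigenvalue of $-\partial_z^2+V$. A harmonic trap is $V=z^2$, with lengths in units of the oscillator length $a_z$ and energies in units of $\hbar\omega_z/2$.

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|_z$ for the scalar product and norm in $L^2(dz)$. The norms $\|\cdot\|_q$, with $\|\cdot\|=\|\cdot\|_2$, run over all spatial variables. The space $X$ consists of the $w\in H^1(\mathbb R^3)$ with $\sqrt V w\in L^2$. Constants in $\lesssim$ may depend on $V$ and $\mu$.

The unperturbed BEC is the positive ground state $f(z)$, with column density $n=|f|_z^2$. We set

$$L=-\partial_z^2+V+f^2-\mu,\qquad L_+=L+2f^2 .$$

Since $Lf=0$ and $f>0$, the operator $L$ is nonnegative with a gap above $f$, and $L_+$ is strictly positive. A subscript $\perp$ denotes the part orthogonal to $f$. In particular $\Psi=af+\Psi_\perp$, where $a(r)=\langle f,\Psi\rangle/n$.

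The excitation energy is $E(\Psi)=d(\Psi,f)^2$, where the pseudodistance $d$ is defined by

$$d(\Psi,\Phi)^2=\|\nabla(\Psi-\Phi)\|^2+\|L^{1/2}(\Psi-\Phi)\|^2+\tfrac12\big\||\Psi|^2-|\Phi|^2\big\|^2 .$$

In terms of the current $j=\mathrm{Im}\langle\Psi,\nabla\Psi\rangle$, the momentum is

$$P(\Psi)=\lim_{\Lambda\to\infty}\int j\cdot(\partial_y,-\partial_x)\,[\,y\chi(r/\Lambda)\,]\,d^2r ,\tag{2}$$

where $\chi$ is a smooth cutoff equal to 1 near the origin. We show below that this limit exists whenever $E<\infty$. Let $\mathcal E(p)$ be the infimum of $E$ at $P=p$, and let $S_p$ be the set of minimizers.

The lowest Bogoliubov frequency and the Landau speed are

$$\omega(k)=\inf_{u,\varphi}\frac{\langle u,(L_++k^2)u\rangle+\langle\varphi,(L+k^2)\varphi\rangle}{2|\langle u,\varphi\rangle|},\qquad c_L=\inf_{k>0}\frac{\omega(k)}k .\tag{3}$$

The speed of sound $c$ and the compression profile $g(z)>0$ are fixed by $L_+g=c^2f$ and $\langle f,g\rangle=n$. Positivity of $L_+$ gives $c_L>0$. The choice $u=g$, $\varphi=cf/k$ with $k\to0$ gives $c_L\le c$.

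**Theorem 1.** *For every $V$ and $\mu$ there is $p_*\in[0,\infty)$ with the following properties.*

*(a) For $0<p<p_*$, $S_p$ is empty. For $p>p_*$ it is nonempty, and each $\Psi\in S_p$ gives a solution $\Psi(x-vt,y,z)$ of (1) with $0<v<\mathcal E(p)/p<c_L$.*

*(b) Equation (1) is globally well posed for finite-energy data. For $p>p_*$ and $\epsilon_0>0$ there is $\delta_0>0$ such that $d(\Psi(0),S_p)<\delta_0$ implies $d(\Psi(t),S_p)<\epsilon_0$ for all $t\in\mathbb R$.*

*(c) For large $p$, $v\lesssim(\ln p)/p$, and the amplitude $a$ of every minimizer has vortices of opposite signs at a distance $\gtrsim p/\ln p$.*

Here a vortex is a connected component of $\{|a|<1/2\}$ on which $a$ has nonzero degree.

**Theorem 2.** *Let $V=z^2$ and $1<\mu\le17/5$. Then $c_L=c$ and $p_*=0$. The constants*

$$D=|g|_z^2-c^2\langle g_\perp,L^{-1}g_\perp\rangle,\qquad G=c^2(2n-|g|_z^2)+2\!\int\! fg^3dz$$

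*are positive. Put $\ell^2=D/(nc^2)$, $p_0=64\pi n^2c^3D/(3G^2)$ and $\varepsilon=p/p_0$. As $p\to0$, uniformly on $S_p$, the amplitude $a$ has no zeros and*

$$\mathcal E(p)=cp\,[1-\varepsilon^2/6+o(\varepsilon^2)],\qquad v=c\,[1-\varepsilon^2/2+o(\varepsilon^2)] .\tag{4}$$

*Moreover, up to a translation and an error $o(\sqrt\varepsilon)$ in $L^2(\mathbb R^3)$,*

$$|\Psi|^2-f^2=-\frac{2nc^2\varepsilon^2}{3G}\,fg\;\mathcal W\Big(\frac{\varepsilon x}{\ell},\frac{\varepsilon^2y}{\ell}\Big),\qquad \mathcal W(x,y)=\frac{24(3-x^2+y^2)}{(3+x^2+y^2)^2}.\tag{5}$$

**Theorem 3.** *For $V=z^2$ and $\mu\to\infty$, $c_L/c=O(\mu^{-1/3})$.*

To prove these statements we first separate a smooth phase from the wave function. This is a quantitative, layered version of Gérard's description of the planar energy space [15]. We claim that every state with $E\le E_0$ can be written as

$$\Psi=e^{i\theta(r)}(f+w),\qquad \|\nabla\theta\|_{H^2}+\|w\|_X\le C(E_0)\sqrt E .\tag{6}$$

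The gap of $L$ gives $\|\Psi_\perp\|_X\lesssim\sqrt E$. Together with the pointwise bound $f^2\,||a|-1|\le||\Psi|^2-f^2|+f|\Psi_\perp|$, this yields

$$K:=\|\nabla a\|+\||a|-1\|\lesssim\sqrt E .$$

Let $b$ be the convolution of $a$ with a fixed nonnegative mollifier, rescaled to radius $R$. At each point, $||b|-1|$ is at most $CK/R$ plus a constant times the mean oscillation of $a$ on the disk of radius $R$.

To bound this oscillation, fix a small $\delta$ and split $\nabla a$ into three Fourier ranges.

- The range $|k|<\delta/R$ has gradient at most $C\delta K/R$, and contributes $C\delta K$.
- The range $|k|>1/(\delta R)$ gives a function of $L^2$ norm at most $\delta RK$, and contributes $C\delta K$.
- By Poincaré's inequality, the middle range contributes at most a constant times the $L^2$ norm of its gradient.

For $R=\delta^{-2},\delta^{-4},\dots,\delta^{-2J}$ the middle ranges are disjoint, so one of these norms is at most $K/\sqrt J$. Choosing $\delta$ and $J$ in terms of $E_0$ alone, we obtain $||b|-1|\le1/2$ everywhere, with $R$ in a fixed finite set. We define $\theta=\arg b$. The derivatives of $b$ are $O(K)$ in $L^2\cap L^\infty$, and $\|a-e^{i\theta}\|\le2\|a-b\|+K\le(2R+1)K$. This proves (6).

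We can therefore describe states by pairs $q=(A,w)$, with $A=\nabla\theta\in H^1$ and $w=u+i\varphi\in X$. These pairs form a Hilbert space. The current is the sum of the gradient $\nabla(n\theta+\langle f,\varphi\rangle)$, which does not contribute to (2), and an integrable field. Hence $P$ exists, and direct expansion gives

$$\begin{aligned}
E&=E_2+\int\big[2A\cdot\mathrm{Im}(\bar w\nabla w)+|A|^2(2fu+|w|^2)+2fu|w|^2+\tfrac12|w|^4\big],\\
P&=P_2+\int|w|^2A_x ,\\
E_2&=\|\nabla u\|^2+\|\nabla\varphi+fA\|^2+\|L_+^{1/2}u\|^2+\|L^{1/2}\varphi\|^2,\\
P_2&=2\int u\,(\partial_x\varphi+fA_x).
\end{aligned}\tag{7}$$

Put $\|w\|_*=\|w\|_4+\|w\|_{L^4_rL^2_z}\lesssim\|w\|_X$. Hölder's inequality gives

$$|E-E_2|+|P-P_2|\lesssim\|w\|_*\,(\|q\|^2+\|q\|^3).\tag{8}$$

The quadratic parts depend only on $u$ and $\varphi+f\theta$. A Fourier transform in $r$ and Eq. (3) therefore give

$$E_2\ge c_L|P_2| .\tag{9}$$

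Wave packets travelling along $x$, built on near-optimizers of (3), show that the constant $c_L$ is sharp.

We now determine the shape of $\mathcal E$, which is even by complex conjugation. Write $E=K_x+K_y+W$, where $K_x$ and $K_y$ are the two in-plane kinetic energies. Both dilations $\Psi(r/\lambda,z)$ and $\Psi(x,y/\lambda,z)$ multiply $P$ by $\lambda$. Hence, for $p>0$,

$$\mathcal E(p)=\inf_{P=1}\,[K_x+K_y+p^2W],\qquad \frac{\mathcal E(p)}p=\inf_{P=1}\,[K_x+W+p^{-2}K_y].\tag{10}$$

The first formula makes $\mathcal E$ concave and nondecreasing in $p^2$. It is unbounded, because by (6) and (7) a bound on $E$ bounds $P$. It is therefore continuous and strictly increasing.

By (6), (8) and (9), $E\ge c_L|P|-CE^{3/2}$ for $E\le1$. Together with small multiples of the wave packets above, this gives $\mathcal E(p)/p\to c_L$ as $p\to0$.

For large $p$ we test with $f(z)\,\psi(r-se_y)\,\bar\psi(r+se_y)$, where $\psi=(x+iy)/\max(1,|r|)$. This state has energy $O(\ln s)$. The curl of its current is bounded, lives on the two cores, and integrates to $\pm2\pi n$ on them. Thus $P=\int y\,\mathrm{curl}\,j=4\pi ns+O(1)$, and $\mathcal E(p)=O(\ln p)$.

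By the second formula in (10), $\mathcal E(p)/p$ is concave and nondecreasing in $p^{-2}$. It is thus strictly monotone wherever it is below its limit $c_L$. We conclude that $p_*=\inf\{p>0:\mathcal E(p)<c_Lp\}$ is finite, and that

$$\mathcal E(p)<\mathcal E(p_1)+\mathcal E(p-p_1)\qquad\text{for }p>p_*,\ 0<p_1<p .\tag{11}$$

A state with finite energy and nonzero momentum has $K_y>0$. If it is a minimizer, stretching it along $y$ gives $\mathcal E(\lambda p)<\lambda\mathcal E(p)$ for $\lambda>1$. This is impossible for $p<p_*$, where $\mathcal E$ is linear.

Above the threshold we obtain the solitons by concentration-compactness [16]. We use the following splitting property of Brezis-Lieb type [17]: if $q_i\rightharpoonup q$, then

$$E(q_i)=E(q)+E(q_i-q)+o(1),\qquad P(q_i)=P(q)+P(q_i-q)+o(1).\tag{12}$$

Indeed, (7) is a sum of bounded multilinear forms that are local in $r$. In a mixed term we can approximate one factor $q$ by a function with bounded support in $r$. If the term is linear in $q_i-q$, it vanishes by weak convergence. Otherwise it contains an undifferentiated factor $q_i-q$. Because $V$ is confining, this factor tends to zero in the $L^2$ norm and in the $L^4$-type norms of (8) over bounded sets of $r$.

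Let $P(\Psi_i)\to p>p_*$ and $E(\Psi_i)\to\mathcal E(p)$. We represent $\Psi_i$ as in (6), passing to a subsequence with a common $R$. If $\|w_i\|_*\to0$, then (8) and (9) give $\mathcal E(p)\ge c_Lp$, which is false. Summing Sobolev's inequality over unit squares $\square$ of the plane gives

$$\|w\|_*^4\lesssim\|w\|_X^2\,\sup_\square\|w\|_{*,\square}^2 .$$

After translations and a further extraction we thus have $q_i\rightharpoonup q$ with $w\ne0$, and $\Psi_i$ converges locally to a state $\Psi$ represented by $q$. This state has positive energy. Otherwise $\Psi=e^{i\alpha}f$ with $\alpha$ constant, so that $b_i\to e^{i\alpha}$ locally and $w=0$.

With $p_1=P(\Psi)$, Eq. (12) gives

$$\mathcal E(p)\ge E(\Psi)+\mathcal E(p-p_1)\ge\mathcal E(p_1)+\mathcal E(p-p_1).$$

The case $p_1\le0$ is excluded by $E(\Psi)>0$, the case $p_1>p$ by strict monotonicity, and the case $0<p_1<p$ by (11). Hence $\Psi\in S_p$. The three fields $\nabla\Psi_i$, $L^{1/2}\Psi_i$ and $|\Psi_i|^2-f^2$ converge weakly in $L^2$, and the energies converge. Therefore $d(\Psi_i,\Psi)\to0$.

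Variation with respect to perturbations in $X$ shows that $-iv\partial_x\Psi$ equals the right-hand side of (1), for a Lagrange multiplier $v$. Since $E$ and $P$ are jointly smooth in the perturbation and in $\lambda$, the same multiplier applies to the two dilations:

$$vp=2W=E-2K_y .\tag{13}$$

We have $W>0$, since otherwise dilation would give unbounded momentum at fixed energy. This proves Theorem 1(a).

To follow the dynamics we fix $\Phi=e^{i\theta}f$, with $\theta$ given by (6) for the initial state, and write $\Psi=\Phi+\xi$. With $H_z=-\partial_z^2+V+1$ and $H=-\nabla^2+H_z$, Eq. (1) becomes

$$i\partial_t\xi=H\xi+\mathcal N(\xi),\qquad \mathcal N(\xi)=-\nabla^2\Phi+(f^2-\mu-1)\xi+(|\Phi+\xi|^2-f^2)(\Phi+\xi).$$

Here $\nabla^2\Phi\in X$, and $\Phi$ is bounded together with its first derivatives. Let $\mathcal D=(\nabla,H_z^{1/2})$. The group $e^{-itH_z}$ is unitary in $z$ and commutes with the planar propagator. As in Ref. [18], the planar Strichartz estimates therefore hold between

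$$\mathcal S=L^\infty_tL^2\cap L^4_{t,r}L^2_z\qquad\text{and}\qquad\mathcal S'=L^1_tL^2+L^{4/3}_{t,r}L^2_z .$$

Since $\sup_z|\xi|^2\lesssim|\xi|_z|\mathcal D\xi|_z$, the quadratic terms of $\mathcal D\mathcal N$ are bounded in $L^2_z$ by $C|\mathcal D\xi|_z^2$, and the cubic terms by $C|\xi|_z|\mathcal D\xi|_z^2$. We place the former in $L^1_tL^2$ and the latter in $L^{4/3}_{t,r}L_z^2$, using $\|\xi\|_{L^4_rL^2_z}\lesssim\|\xi\|_X$. On a time interval of length $\tau\le1$ this gives

$$\|\mathcal D\mathcal N(\xi)\|_{\mathcal S'}\lesssim\tau^{1/4}(1+\|\mathcal D\xi\|_{\mathcal S})^3 ,$$

with a constant depending on $\Phi$, and the corresponding Lipschitz bound. A contraction yields a unique solution $\xi\in C_tX$ with $\mathcal D\xi\in\mathcal S$, for a time controlled by $\|\xi(0)\|_X$.

For the conservation laws we set $\xi_\sigma=e^{-\sigma H}\xi$ and $\Psi_\sigma=\Phi+\xi_\sigma$. Then $i\partial_t\Psi_\sigma=F_\sigma+R_\sigma$, where

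$$F_\sigma=H\xi_\sigma+\mathcal N(\xi_\sigma),\qquad R_\sigma=e^{-\sigma H}\mathcal N(\xi)-\mathcal N(\xi_\sigma).$$

As $\sigma\to0$, $R_\sigma\to0$ in $C_tL^2$ and $\mathcal DR_\sigma\to0$ in $\mathcal S'$. Translation invariance of $E$ gives $\mathrm{Re}\int\bar F_\sigma\partial_x\Psi_\sigma=0$, so

$$\frac{d}{dt}E(\Psi_\sigma)=2\,\mathrm{Im}\!\int\bar F_\sigma R_\sigma,\qquad\frac{d}{dt}P(\Psi_\sigma)=2\,\mathrm{Re}\!\int\bar R_\sigma\,\partial_x\Psi_\sigma .$$

Both time integrals vanish in the limit, the term containing $H\xi_\sigma$ by the duality of $\mathcal S$ and $\mathcal S'$. Thus $E$ and $P$ are conserved. Finally,

$$\Big|\frac{d}{dt}\|\xi\|^2\Big|\lesssim(\|\nabla^2\Phi\|+\sqrt E)\,\|\xi\|,\qquad\|\xi\|_X^2\lesssim E+\|\nabla\Phi\|^2+\|\xi\|^2,$$

so the solution is global.

Stability now follows from the argument of Cazenave and Lions [19], once we know that $P$ is continuous for $d$. Suppose that $d(\Psi_i,\Psi')\to0$. Along a subsequence, the representatives (6) converge weakly to the representative $q$ of a state $\Psi$ with $d(\Psi,\Psi')=0$. By (12), $E(q_i-q)\to0$. Since $|P|\lesssim E$ at small energy, it follows that $P(\Psi_i)\to P(\Psi)$. The difference $\Psi-\Psi'$ is a constant multiple of $f$. The two currents therefore differ by a gradient, and $P(\Psi)=P(\Psi')$.

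If Theorem 1(b) failed, there would be solutions with $d(\Psi_i(0),S_p)\to0$ and $d(\Psi_i(t_i),S_p)\ge\epsilon_0$. The set $S_p$ is compact up to translations by the argument above. Continuity and conservation then give $E(\Psi_i(t_i))\to\mathcal E(p)$ and $P(\Psi_i(t_i))\to p$. A subsequence of $\Psi_i(t_i)$ must approach $S_p$, which is a contradiction.

We next show that the solitons of large momentum carry vortices. Projecting the travelling-wave equation on $f$ gives

$$\nabla^2a=iv\,\partial_xa+n^{-1}\langle f,(|\Psi|^2-f^2)\Psi\rangle .\tag{14}$$

The right-hand side is in $L^2$, by (6) and $X\subset L^6$. Hence $\nabla a\in H^1$, $a$ is continuous, and $|a|\to1$ at infinity.

Let $\tilde a=a/\max(|a|,1/2)$ and $\tilde\jmath=\mathrm{Im}(\bar{\tilde a}\nabla\tilde a)$. Then

$$|j-n\tilde\jmath|\le3n\,||a|-1|\,|\nabla a|+|\Psi_\perp|_z|\nabla\Psi_\perp|_z ,$$

and the integral of the right-hand side is $O(E)$. The vorticity $\mathrm{curl}\,\tilde\jmath=2\det\nabla\tilde a$ has $L^1$ norm $O(E)$ and vanishes almost everywhere outside $\{|a|<1/2\}$. On the $i$th component of this set it integrates to $2\pi\nu_i$, where $\nu_i$ is the degree. Testing the vorticity against $\chi(r/\Lambda)$ and using $\tilde\jmath\in L^2$ gives $\sum\nu_i=0$.

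On almost every line parallel to $x$ that meets a component, $\int[|\partial_xa|^2+(|a|-1)^2]dx$ exceeds a fixed constant. Each component therefore has extent $O(E)$ along $y$. If $y_i$ is the ordinate of one of its points, Eq. (2) becomes

$$p=2\pi n\sum_i\nu_iy_i+O(E+E^2),\qquad\sum_i|\nu_i|\lesssim E .$$

We pair the positive and negative units of charge and recall that $E=O(\ln p)$. At least one pair is then separated by $\gtrsim p/\ln p$. The bound on $v$ follows from part (a), and Theorem 1 is proved.

To remove the threshold in the harmonic trap, we must show that no Bogoliubov mode lies below the sound line. Let $1<\mu\le17/5$, and set

$$\gamma=5-\mu,\qquad m=\frac1n\int f^4dz,\qquad\beta=\frac{|g_\perp|_z^2}{n}.$$

The second even level of the oscillator is 5, so $L\ge\gamma$ on even functions orthogonal to $f$. The identity $\langle f,Lf\rangle=0$ gives $m<\mu-1\le3\gamma/2$.

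Since $\langle g_\perp,L_+g\rangle=0$ and $f=g-g_\perp$, we have

$$2mn=\langle f,L_+f\rangle=c^2n+\langle g_\perp,L_+g_\perp\rangle,\qquad\langle g_\perp,Lg_\perp\rangle=-2\!\int\! f^2g_\perp(f+g_\perp)\,dz\le\frac{mn}2 .$$

It follows that

$$c^2\le2m-\gamma\beta<\gamma(3-\beta),\qquad c^2<8,\qquad\beta<3/4 .\tag{15}$$

In particular $D\ge n[1+\beta-(3-\beta)\beta]=n(1-\beta)^2>0$, and $G>c^2n(1-\beta)>0$.

In the quadratic forms we may absorb the $f$ component of $\varphi$ into $\theta$, so that $\langle f,\varphi\rangle=0$. We write $u=\eta g+h$ with $\langle f,h\rangle=0$. Then

$$Q:=E_2-cP_2=n\|A_x-c\eta\|^2+n\|A_y\|^2+\int(B_0-B_1)\,d^2k ,$$

where, in terms of Fourier transforms,

$$B_0=\langle h,L_+h\rangle+k^2|u|_z^2+\langle\varphi,(L+k^2)\varphi\rangle,\qquad B_1=2c\,\mathrm{Re}\langle u_\perp,ik_x\varphi\rangle .$$

The parts even and odd in $z$ decouple. In the even sector we have $|u|_z^2=n|\eta|^2+|u_\perp|_z^2$ and $u_\perp=\eta g_\perp+h$. With $s=k^2/\gamma$, the Cauchy-Schwarz inequality gives

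$$k^2|u_\perp|_z^2\le(s+\beta)\,(k^2n|\eta|^2+\gamma|h|_z^2).$$

Therefore

$$B_0\ge k^2\Big(1+\frac1{s+\beta}\Big)|u_\perp|_z^2+\gamma(1+s)|\varphi|_z^2\ge2\sqrt{\gamma(3-\beta)}\;|k|\,|u_\perp|_z|\varphi|_z ,$$

where we used $1+s+(s+\beta)^{-1}\ge3-\beta$.

In the odd sector we use the Kohn mode, which satisfies $L(zf)=-2f'$ and $L_+(-f')=2zf$. The maximum principle on $z>0$ shows that $-f'>0$ there. The ground-state representation on this half-line then gives

$$\langle u,L_+u\rangle+\langle\varphi,L\varphi\rangle\ge2\int\Big(\frac{zf}{-f'}|u|^2+\frac{-f'}{zf}|\varphi|^2\Big)dz\ge4|\langle u,\varphi\rangle| .$$

Hence $B_0\ge(4+2k^2)|\langle u,\varphi\rangle|\ge2\sqrt8\,|k|\,|\langle u,\varphi\rangle|$.

By (15), $|B_1|$ is at most a fixed fraction of $B_0$, smaller than one, in both sectors. Consequently

$$Q\gtrsim N^2:=\|A_x-c\eta\|^2+\|A_y\|^2+\|\nabla\eta\|^2+\|h\|_X^2+\|\varphi\|_X^2 .\tag{16}$$

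Since the constant in (9) is sharp, $c_L=c$.

The shape of the shallow solitons is governed by the KP functional

$$I(\zeta)=\int\big[D(\partial_x\zeta)^2+nc^2(\partial_x^{-1}\partial_y\zeta)^2+G\zeta^3\big]d^2r .$$

It is defined on the closure $Y$ of $\partial_xC_c^\infty$ for the norm $\|\zeta\|+\|\partial_x\zeta\|+\|\partial_x^{-1}\partial_y\zeta\|$. We use three known facts.

- On $Y$ one has $\|\zeta\|_4^4\lesssim\|\zeta\|\,\|\partial_x\zeta\|^2\,\|\partial_x^{-1}\partial_y\zeta\|$ [20].
- Minimizing sequences of $\int[(\partial_x\zeta)^2+(\partial_x^{-1}\partial_y\zeta)^2-\zeta^3/3]$ at fixed $L^2$ norm are relatively compact in $Y$ up to translations, and their limits are KP-I ground states ([20]; see Sec. 2 of Ref. [8]).
- The ground state of unit speed is the lump $\mathcal W$, up to translations [21].

For $\mathcal W$ this functional equals $-32\pi$, and $\|\mathcal W\|^2=96\pi$. Rescaling gives

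$$\min\{I(\zeta):2nc\|\zeta\|^2=p\}=-\kappa p^3,\qquad\kappa=\frac c{6p_0^2},\tag{17}$$

with minimizer $-(nc^2\varepsilon^2/3G)\,\mathcal W(\varepsilon x/\ell,\varepsilon^2y/\ell)$.

For an upper bound on $\mathcal E$, take $\phi\in C_c^\infty(\mathbb R^2)$ and a small $\lambda$, and insert in (7)

$$\theta=c\lambda\,\phi(\lambda x,\lambda^2y),\qquad\eta=\partial_x\theta/c,\qquad u=\eta g,\qquad\varphi=-c\,\partial_x\eta\,L^{-1}g_\perp .$$

This gives $E-cP=\lambda^3I(\partial_x\phi)+O(\lambda^4)$ and $P=2nc\lambda\|\partial_x\phi\|^2+O(\lambda^3)$. By density, $\mathcal E(p)\le cp-\kappa p^3+o(p^3)$. In particular $p_*=0$.

For the matching lower bound, let $\Psi\in S_p$ with $p$ small. Equations (6) and (14) give $\|\nabla a\|_{H^1}\lesssim\sqrt p$, and hence $\||a|-1\|_\infty\lesssim\sqrt p$. We can therefore choose $\theta=\arg a$. Then $\langle f,\varphi\rangle=0$, $\eta=|a|-1$ and $\|q\|\lesssim\sqrt p$.

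In (7) we drop the two nonnegative quartic terms. In the cubic terms we replace $A$ by $(c\eta,0)$ and $w$ by $\eta g$. The replaced terms in $E-cP$ add up to $G\int\eta^3$. Each error contains a factor of $L^2$ norm $O(N)$, and Hölder's inequality gives

$$E-cP\ge Q+G\int\eta^3-C\sqrt p\,N\,(\|w\|_*+N).\tag{18}$$

For the terms quadratic in $A-(c\eta,0)$ we used $\|\eta\|_\infty\lesssim\sqrt p$.

Let $\Pi_\delta$ project on $|k|\le\delta\le1$, and put $\zeta=\Pi_\delta A_x/c\in Y$. Then $\partial_x^{-1}\partial_y\zeta=\Pi_\delta A_y/c$, and

$$\|\eta-\zeta\|_{H^1}\lesssim N/\delta,\qquad\|\nabla(\Pi_\delta\eta-\zeta)\|\lesssim\delta N,\qquad\|\zeta\|_4\lesssim M:=p^{1/8}N^{3/4}.$$

Taking $\delta=1$ and using $N\lesssim\sqrt p$, we find $\|w\|_*+N\lesssim M$ and $|\int\eta^3|\lesssim\sqrt p\,M^2$. Since $E-cP<0$, Eqs. (16) and (18) imply $N^2\lesssim\sqrt p\,M^2$. Thus $N\lesssim p^{3/2}$ and $M\lesssim p^{5/4}$.

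We now take $\delta=\sqrt p$, so that $\|\eta-\zeta\|\lesssim p$ and $|\int\eta^3-\int\zeta^3|\lesssim p^{7/2}$. For $|k|>\delta$ we use $B_0-B_1\ge0$. For $|k|\le\delta$, minimizing $\langle\varphi,L\varphi\rangle-2c\,\mathrm{Re}\langle\eta g_\perp,ik_x\varphi\rangle$ over $\varphi$ gives

$$B_0-B_1\ge Dk_x^2|\eta|^2-C\delta\,(k^2|\eta|^2+|h|_z^2+|\varphi|_z^2).$$

Equations (18) and (7) then become

$$\mathcal E(p)-cp\ge I(\zeta)-Cp^{13/4},\qquad p=2nc\|\zeta\|^2+O(p^{3/2}).$$

With (17) and the upper bound, this proves the energy expansion in (4). It also shows that the rescaled functions $\zeta$ form a minimizing sequence, which converges to the lump up to translations. Since $|\Psi|^2-f^2=2fg\zeta+O(p)$ in $L^2$, Eq. (5) follows.

To find the speed, we stretch the minimizer along $y$ and obtain

$$\frac{\mathcal E(\lambda p)}{\lambda p}\le\frac{\mathcal E(p)}p+(\lambda^{-2}-1)\frac{K_y}p .$$

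Letting $p\to0$, and then $\lambda\to1$ from both sides, gives $K_y=\kappa p^3+o(p^3)$. By (13), $v=c-3\kappa p^2+o(p^2)$, which completes the proof of Theorem 2. Equation (5) is the KP condition for a trapped BEC. The two axes scale as $\ell(1-v^2/c^2)^{-1/2}$ and $\ell(1-v^2/c^2)^{-1}$, and the length $\ell$ includes the response of the vertical modes.

To compare with the experiment we use a comparison principle. If $\psi\ge0$ is in the form domain of $L$ and $(-\partial_z^2+z^2+\psi^2-\mu)\psi\le0$, then $\psi\le f$. This follows by testing $L(\psi-f)+\psi(\psi+f)(\psi-f)\le0$ against $(\psi-f)_+$.

Take $\psi^2=2.8\,s\,e^{-z^2}$ with $s=1+z^2/2$. Then $\psi^2\le2.8/s$, and

$$\frac{(-\partial_z^2+z^2+\psi^2)\psi}{\psi}\le3+\frac{0.8}s-\frac1{2s^2}<\frac{17}5 .$$

Hence $f(0)^2<2.8$ implies $\mu<17/5$. For $^{87}$Rb at $\omega_z=2\pi\times250$ Hz one has $a_z\simeq0.68\ \mu$m. The healing length of 420 nm reported in Ref. [3] then gives $f(0)^2\simeq(0.68/0.42)^2\simeq2.6$. A layer with the peak density of that experiment therefore supports stable JRSs at every momentum.

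Thick condensates behave differently, because surface modes lower the Landau speed [22]. To prove Theorem 3, put $R=\sqrt\mu$ and $s=\mu^{-1/6}$. In this paragraph and the next, constants are independent of $\mu$. For $z>R$ we have $f''\ge f^3$, so $f\le\sqrt2/(z-R)$ by the maximum principle. In (3) we take $u=\varphi$ equal to the lowest sine mode on $[R+s,R+2s]$. This gives $\omega(k)\le k^2+C\mu^{1/3}$, and hence $c_L\le C\mu^{1/6}$.

For $|z_0|\le R$ we apply the comparison principle to $\alpha\cos[\pi(z-z_0)/2s]$ on $|z-z_0|<s$, with $\alpha^2=\mu-(|z_0|+s)^2-\pi^2/4s^2$ whenever this is positive. It follows that $U:=z^2+f^2-\mu\ge-C\mu^{1/3}$ everywhere. Taking the scalar product of the identity $L_+(f-zf')=(2\mu+4U)f$ with $g>0$ yields

$$\tfrac32c^2n\ge(2\mu-C\mu^{1/3})\,n .$$

Thus $c_L/c=O(\mu^{-1/3})$. By Theorem 1, thick condensates have no near-sonic minimizers.

In summary, we have proved that a vertically confined BEC supports JRSs that are stable for all times under the full three-dimensional GPE, at every density and for every confining potential. At the peak density of Ref. [3] they exist at all momenta, from KP lumps to separated vortices and antivortices. The results concern an infinite layer at zero temperature, so they do not address thermal damping or the edge of the cloud. As in Ref. [9], stability is proved for the set of minimizers, whose uniqueness up to symmetries remains open. We have also not determined whether $p_*$ becomes positive above $1.7\hbar\omega_z$. Theorem 3 shows that the near-sonic end of the family must disappear as the layer thickens, which could be tested by imprinting solitons at increasing chemical potential.

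**References**

[1] B. P. Anderson et al., Watching dark solitons decay into vortex rings in a Bose-Einstein condensate, Phys. Rev. Lett. 86, 2926 (2001).

[2] C. A. Jones and P. H. Roberts, Motions in a Bose condensate. IV. Axisymmetric solitary waves, J. Phys. A 15, 2599 (1982).

[3] N. Meyer et al., Observation of stable Jones-Roberts solitons in Bose-Einstein condensates, arXiv:1609.08504; published version in Phys. Rev. Lett. 119, 150403 (2017).

[4] M. Baker-Rasooli, T. Aladjidi, N. A. Krause, A. S. Bradley, and Q. Glorieux, Observation of Jones-Roberts solitons in a paraxial quantum fluid of light, arXiv:2501.08383.

[5] N. A. Krause and A. S. Bradley, Thermal decay of planar Jones-Roberts solitons, arXiv:2408.06532.

[6] N. G. Berloff, Evolution of rarefaction pulses into vortex rings, arXiv:cond-mat/0107148.

[7] F. Béthuel, P. Gravejat, and J.-C. Saut, Travelling waves for the Gross-Pitaevskii equation II, Commun. Math. Phys. 285, 567 (2009).

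[8] F. Béthuel, P. Gravejat, and J.-C. Saut, On the KP I transonic limit of two-dimensional Gross-Pitaevskii travelling waves, arXiv:0806.1122.

[9] D. Chiron and M. Mariş, Traveling waves for nonlinear Schrödinger equations with nonzero conditions at infinity, Arch. Ration. Mech. Anal. 226, 143 (2017).

[10] C. Gui, S. Lai, G. Qin, and J. Wei, Planar Gross-Pitaevskii traveling waves at every subsonic speed, arXiv:2609.08906.

[11] A. de Laire, P. Gravejat, and D. Smets, Construction of minimizing travelling waves for the Gross-Pitaevskii equation on $\mathbb R\times\mathbb T$, arXiv:2307.06015.

[12] P. Gravejat and S. Parmeshwar, Solitonic travelling waves for the Gross-Pitaevskii equation in a strip, arXiv:2612.07776.

[13] A. Muñoz Mateo and J. Brand, Stability and dispersion relations of three-dimensional solitary waves in trapped Bose-Einstein condensates, arXiv:1510.01465.

[14] G. Huang, V. A. Makarov, and M. G. Velarde, Two-dimensional solitons in Bose-Einstein condensates with a disk-shaped trap, Phys. Rev. A 67, 023604 (2003).

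[15] P. Gérard, The Gross-Pitaevskii equation in the energy space, Contemp. Math. 473, 129 (2008).

[16] P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, Ann. Inst. H. Poincaré C 1, 109 and 223 (1984).

[17] H. Brezis and E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, Proc. Amer. Math. Soc. 88, 486 (1983).

[18] P. Antonelli, R. Carles, and J. Drumond Silva, Scattering for nonlinear Schrödinger equation under partial harmonic confinement, Commun. Math. Phys. 334, 367 (2015).

[19] T. Cazenave and P.-L. Lions, Orbital stability of standing waves for some nonlinear Schrödinger equations, Commun. Math. Phys. 85, 549 (1982).

[20] A. de Bouard and J.-C. Saut, Remarks on the stability of generalized KP solitary waves, Contemp. Math. 200, 75 (1996); Solitary waves of generalized Kadomtsev-Petviashvili equations, Ann. Inst. H. Poincaré C 14, 211 (1997).

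[21] Y. Liu, J. Wei, and W. Yang, Uniqueness of lump solutions of KP-I equation, arXiv:2309.01048.

[22] J. R. Anglin, Local vortex generation and the surface mode spectrum of large Bose-Einstein condensates, Phys. Rev. Lett. 87, 240401 (2001).
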